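\documentclass{amsart}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[A short proof of blow--up]{A short proof of blow--up for a reaction--diffusion equation with a nonlinear dynamical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat equation, dynamical boundary conditions, blow--up, potential well.}

\begin{abstract}
Fiscella and Vitillaro studied the equation $u_t-\Delta u=|u|^{p-2}u$ with $u=0$ on a part $\Gamma_0$ of the boundary and $\partial_\nu u=-|u_t|^{m-2}u_t$ on the rest. Their main theorem says that solutions starting in the unstable set blow up in finite time if $m$ is below a dimension--dependent exponent $m_0(p)$. We prove it with one test function, the $W^{1,1}$ trace inequality and H\"older's inequality. The proof covers the larger range $m<1+p/2$, needs no assumption on the size of $\Gamma_0$, and bounds the lifespan. We also give short proofs of their well--posedness and global existence theorems, so that no result of their paper is used.
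\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the problem
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=|u|^{p-2}u&\text{in }(0,\infty)\times\Omega,\\
u=0&\text{on }(0,\infty)\times\Gamma_0,\\
\partial_\nu u=-|u_t|^{m-2}u_t&\text{on }(0,\infty)\times\Gamma_1,\\
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge1$, is a bounded open set of class $C^1$, and $\Gamma_0,\Gamma_1$ form a measurable partition of $\partial\Omega$. We always assume
\begin{equation}\label{range}
1<m<\infty,\qquad 2\le p<\infty,\qquad p\le 1+2^*/2,
\end{equation}
where $2^*=2n/(n-2)$ if $n\ge3$ and $2^*=\infty$ otherwise.

For homogeneous boundary conditions, blow--up follows from Levine's concavity method \cite{Le}, and the potential well of Payne and Sattinger \cite{PS} extends it to positive energies. Concavity still works for the linear dynamical condition $m=2$; see Sun, Wang and Yin \cite{SWY}, who also estimate the lifespan. For general $m$, problem \eqref{P} was treated by Fiscella and Vitillaro \cite{FV}. They single out the blow--up theorem as their main contribution, and our aim is to simplify its proof.

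We write $\|\cdot\|_r$ and $\|\cdot\|_{r,\Gamma_1}$ for the norms of $L^r(\Omega)$ and $L^r(\Gamma_1)$. The energy space is $V=\{v\in H^1(\Omega):v_{|\Gamma_0}=0\}$, with $\|v\|^2=\|v\|_2^2+\|\nabla v\|_2^2$. On it we define
\[
J(v)=\tfrac12\|\nabla v\|_2^2-\tfrac1p\|v\|_p^p,\qquad K(v)=\|\nabla v\|_2^2-\|v\|_p^p .
\]
Weak solutions are those of \cite{FV}; see Definition~\ref{def} below. The first two statements provide the solution to which the main theorem refers.

\begin{thm}[Local existence and uniqueness]\label{T1}
For every $u_0\in V$ problem \eqref{P} has a weak solution on $[0,T^*]$ with $\|u(t)\|\le2\|u_0\|$, where $T^*\in(0,1]$ is a nonincreasing function of $\|u_0\|$. On any interval $[0,T]$ there is at most one weak solution. It lies in $C([0,T];V)$, the function $J(u(\cdot))$ is absolutely continuous, and
\begin{equation}\label{energy}
\frac d{dt}J(u)=-\|u_t\|_2^2-\|u_t\|_{m,\Gamma_1}^m\qquad\text{a.e. in }(0,T).
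\end{equation}
\end{thm}

\begin{thm}[Continuation and continuous dependence]\label{T2}
Every $u_0\in V$ has a unique maximal weak solution, defined on $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|u(t)\|\to\infty$ as $t\to T_{\max}^-$. If $T<T_{\max}$ and $\bar u_0$ is close enough to $u_0$ in $V$, the solution $\bar u$ starting at $\bar u_0$ exists on $[0,T]$, and $\max_{[0,T]}\|\bar u-u\|\le C\|\bar u_0-u_0\|$ with $C$ independent of $\bar u_0$.
\end{thm}

For $p>2$, the depth of the well and the stable and unstable sets are
\begin{gather*}
d=\inf_{v\in V\setminus\{0\}}\ \sup_{\lambda>0}J(\lambda v)\in[0,\infty),\\
W_s=\{v\in V:K(v)\ge0,\ J(v)<d\},\\
W_u=\{v\in V\setminus\{0\}:K(v)\le0,\ J(v)<d\}.
\end{gather*}

\begin{thm}[Global existence]\label{T3}
If $p>2$ and $u_0\in W_s$, then $T_{\max}=\infty$ and $u(t)\in W_s$ for every $t\ge0$.
\end{thm}

Our main result is the following.

\begin{thm}[Blow--up]\label{T4}
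Let $p>2$, $m<1+p/2$ and $u_0\in W_u$. Then $u(t)\in W_u$ on $[0,T_{\max})$,
\[
T_{\max}<\infty\qquad\text{and}\qquad\lim_{t\to T_{\max}^-}\|u(t)\|_p=\infty .
\]
More precisely, if $d-J(u_0)\ge\delta>0$, then
\[
T_{\max}\le C\,\bigl(d-J(u_0)\bigr)^{1-\gamma},\qquad
\gamma=\frac p{p+2}\min\Bigl\{2,\frac m{m-1}\Bigr\}>1,
\]
with $C=C(\delta,m,p,\Omega,\Gamma_0)$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~4]{FV}. There it is assumed that $\Gamma_0$ has positive measure and that $m<m_0(p)$, where
\[
m_0(p)=\frac{2(n+1)p-4(n-1)}{n(p-2)+4}=2+\frac{2(p-2)}{n(p-2)+4}<1+\frac p2 .
\]
The stationary solution $0$ must of course be left out of $W_u$. The defining formula in \cite{FV} omits this, but the equivalent descriptions in \cite[Lemma~2]{FV} exclude it. We do not treat $m\ge1+p/2$, nor the more general nonlinearities of \cite[Section~5]{FV}.
\end{rem}

Let us compare the proofs. Like \cite{FV}, we follow Levine, Park and Serrin \cite{LPS} in testing the equation with $u$ and deriving a first order inequality for the energy. The argument in \cite{FV} then has four ingredients:
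\begin{itemize}
\item a description of $W_u$ through the best Sobolev constant;
\item trace and interpolation inequalities in a fractional space $H^s$, with three constraints on $s$;
\item weighted Young inequalities with a small parameter;
\item an auxiliary energy level below $d$, used to absorb the resulting errors.
\end{itemize}
All four are dropped here. We measure everything by $M=-K(u)$, which is exactly the quantity produced by testing with $u$. On $W_u$ it dominates $d-J(u)$, and also the integrals of $|u|^{1+p/2}$ over $\Omega$ and over $\Gamma_1$. Hence $M$ appears on both sides of H\"older's inequality, and one simply divides.

The exponent $1+p/2$ is known from the wave equation with the same boundary condition. See Bociu and Lasiecka \cite{BL}, Feng, Li and Zhi \cite{FLZ} for $n=1$, and the later paper \cite{FV2} of Fiscella and Vitillaro. The idea of estimating a power of $|u|$ in $W^{1,1}$ is taken from \cite{FLZ,FV2}. Our Lemma~\ref{trace} is a form of the endpoint case of \cite[Lemma~2]{FV2}, which is proved there on $C^{1,1}$ domains by elliptic regularity. Inserting that lemma into \cite{FV} would replace the second ingredient above and leave the other three. Lemma~\ref{well} is a standard potential well inequality; compare \cite{PS,SWY}.

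For Theorems~\ref{T1} and~\ref{T2} we use that, once the source is truncated, \eqref{P} is generated by an operator in $V$ which is maximal monotone up to a shift. This replaces the Galerkin scheme, the compactness argument and the fixed point of \cite{FV}. Monotonicity methods for boundary conditions involving $u_t$ go back to \cite{Br,DL}, and the truncation is as in \cite[Appendix]{CEL}.

Section~\ref{S2} solves the truncated problem, and Section~\ref{S3} deduces Theorems~\ref{T1} and~\ref{T2}. Section~\ref{S4} contains the whole blow--up argument. It needs only Definition~\ref{def} and the statements of those two theorems, and may be read first.

\section{Notation and preliminaries}\label{S2}

We put $f(s)=|s|^{p-2}s$, $\beta(s)=|s|^{m-2}s$ and $r'=r/(r-1)$. The scalar product of $V$ is $(\cdot,\cdot)_V$. The test functions belong to
\[
X=\{v\in V:v_{|\Gamma_1}\in L^m(\Gamma_1)\},\qquad \|v\|_X=\|v\|+\|v\|_{m,\Gamma_1}.
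\]
This space is separable and reflexive, being a closed subspace of $V\times L^m(\Gamma_1)$.

\begin{definition}\label{def}
A function $u\in L^\infty(0,T;V)$ is \emph{admissible} if $u_t\in L^2((0,T)\times\Omega)$ and its trace has a distributional time derivative, also written $u_t$, in $L^m((0,T)\times\Gamma_1)$. In particular $u\in C([0,T];L^2(\Omega))$. An admissible $u$ is a \emph{weak solution} of \eqref{P} on $[0,T]$ if $u(0)=u_0$ and, for a.e.\ $t$,
\begin{equation}\label{weak}
\int_\Omega u_t\phi+\int_{\Gamma_1}\beta(u_t)\phi+\int_\Omega\nabla u\cdot\nabla\phi=\int_\Omega f(u)\phi\qquad\text{for all }\phi\in X .
\end{equation}
A weak solution on $[0,T)$ is one on every $[0,T']$ with $T'<T$.
\end{definition}

Besides the Sobolev embedding, we use three textbook results.
\begin{enumerate}
\item[(A)] \emph{Trace inequality} \cite[\S5.5]{Ev}. For $w\in C^1(\overline\Omega)$ one has $\int_{\partial\Omega}|w|\le C\int_\Omega(|w|+|\nabla w|)$.
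\item[(B)] \emph{Minty--Browder theorem} \cite[Theorem~5.16]{Br2}. A continuous, strictly monotone map $S:X\to X'$ is onto if $\langle Sv,v\rangle/\|v\|_X\to\infty$ as $\|v\|_X\to\infty$.
\item[(C)] \emph{K\=omura--Kato theorem} \cite{Ka}, \cite[Theorem~IV.4.1]{Sh}. Let $A$ be an operator in the Hilbert space $V$. Suppose that $A+\omega I$ is monotone for some $\omega\ge0$ and that $I+\lambda A$ is onto for all small $\lambda>0$. Then for $u_0\in\dom A$ and $T>0$ there is a Lipschitz map $u:[0,T]\to\dom A\subset V$ with $u(0)=u_0$ and $u'+Au=0$ a.e.
\end{enumerate}
The following chain rule is proved in Appendix~\ref{App}.

\begin{lem}\label{chain}
Let $u$ be admissible, $g\in L^2((0,T)\times\Omega)$ and $\zeta\in L^{m'}((0,T)\times\Gamma_1)$. Suppose that, for a.e.\ $t$,
\begin{equation}\label{lin}
(u,\phi)_V=\int_\Omega g\phi+\int_{\Gamma_1}\zeta\phi\qquad\text{for all }\phi\in X.
\end{equation}
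Then $u\in C([0,T];V)$, the function $\|u\|^2$ is absolutely continuous, and
\begin{equation}\label{rule}
\frac12\frac d{dt}\|u\|^2=\int_\Omega gu_t+\int_{\Gamma_1}\zeta u_t .
\end{equation}
\end{lem}

We now truncate the source. Given $R\ge0$, let $P$ be the projection of $V$ onto its closed ball of radius $R$ centred at $0$, and put $F(v)=Pv+f(Pv)$. By H\"older's inequality,
\[
\|f(v)-f(w)\|_2\le(p-1)\bigl(\|v\|_{2p-2}+\|w\|_{2p-2}\bigr)^{p-2}\|v-w\|_{2p-2}.
\]
By \eqref{range}, $V$ embeds in $L^{2p-2}(\Omega)$. Hence, with $L=L_R=C(1+R)^{p-2}\ge1$,
\[
\|F(v)-F(w)\|_2\le L\|v-w\|,\qquad F(0)=0,\qquad\|F(v)\|_2\le LR .
\]
Consider the relation
\begin{equation}\label{aux}
\int_\Omega v\phi+\int_{\Gamma_1}\beta(v)\phi+(u,\phi)_V=\int_\Omega F(u)\phi\qquad\text{for all }\phi\in X .
\end{equation}
An \emph{$R$--solution} is an admissible $u$ satisfying \eqref{aux} with $v=u_t$ for a.e.\ $t$. Where $\|u\|\le R$, this is the same as \eqref{weak}.

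\begin{lem}\label{trunc}
For all $u_0\in V$ and $T>0$ there is an $R$--solution on $[0,T]$ with $u(0)=u_0$. The difference $w=u-\bar u$ of any two $R$--solutions satisfies
\begin{equation}\label{stab}
\|w(t)\|^2+\int_0^t\|w_t\|_2^2+\int_0^t\!\!\int_{\Gamma_1}\bigl(\beta(u_t)-\beta(\bar u_t)\bigr)w_t\le e^{L^2t}\|w(0)\|^2,
\end{equation}
where all three terms on the left are nonnegative.
\end{lem}

\begin{proof}
Lemma~\ref{chain}, applied to $w$, gives
\[
\frac12\frac d{dt}\|w\|^2+\|w_t\|_2^2+\int_{\Gamma_1}\bigl(\beta(u_t)-\beta(\bar u_t)\bigr)w_t
=\int_\Omega\bigl(F(u)-F(\bar u)\bigr)w_t .
\]
The right side is at most $\frac12L^2\|w\|^2+\frac12\|w_t\|_2^2$, and $\beta$ is increasing. So \eqref{stab} follows from Gronwall's lemma. We prove existence in three steps.

\emph{Step 1: the generator.} Set $Au=-v$ whenever $u\in V$ and $v\in X$ satisfy \eqref{aux}. For two such pairs, subtracting and taking $\phi=v-\bar v$ gives
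\[
(u-\bar u,v-\bar v)_V+\|v-\bar v\|_2^2\le L\|u-\bar u\|\,\|v-\bar v\|_2 .
\]
Thus $A$ is single valued and $A+\frac14L^2I$ is monotone.

Let $z\in V$ and $0<\lambda\le L^{-2}$. For $v\in X$, let $\langle Sv,\phi\rangle$ be the left side of \eqref{aux} minus the right side, with $u=z+\lambda v$. The map $S:X\to X'$ is continuous. For $y=v-\bar v$ we have $L\lambda\|y\|\,\|y\|_2\le\|y\|_2^2+\frac\lambda2\|y\|^2$, and therefore
\[
\langle Sv-S\bar v,y\rangle\ge\frac\lambda2\|y\|^2+\int_{\Gamma_1}\bigl(\beta(v)-\beta(\bar v)\bigr)y .
\]
So $S$ is strictly monotone and, taking $\bar v=0$, coercive. By (B) it has a zero $v$, and $u=z+\lambda v$ solves $u+\lambda Au=z$. Hence (C) applies to $A$.

\emph{Step 2: $\dom A$ is dense.} With $u$ and $v$ as just found, put $y=u-z=\lambda v$. Taking $\phi=y$ in \eqref{aux} gives
\[
\lambda^{-1}\|y\|_2^2+\|y\|^2\le LR\|y\|_2-(z,y)_V .
\]
As $\lambda\to0$, it follows that $y$ is bounded in $V$ and tends to $0$ in $L^2(\Omega)$, hence weakly in $V$. The right side then tends to $0$, so $u\to z$ in $V$.

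\emph{Step 3: the limit.} Choose $u_0^k\in\dom A$ with $u_0^k\to u_0$, and let $u^k$ be given by (C). Taking $\phi=u^k_t$ in \eqref{aux} shows that $\|u_t^k\|_{m,\Gamma_1}$ is bounded in $t$, so $u^k$ is an $R$--solution. Let $\psi(s)=|s|^{m/2}\sign s$. Since $(\psi')^2=c_m\beta'$ for a constant $c_m$, the Cauchy--Schwarz inequality gives
\[
\bigl(\psi(a)-\psi(b)\bigr)^2\le c_m\bigl(\beta(a)-\beta(b)\bigr)(a-b),\qquad a,b\in\R .
\]
By \eqref{stab}, the sequences $u^k$, $u_t^k$ and $\psi(u_t^k)$ are therefore Cauchy in $C([0,T];V)$, $L^2((0,T)\times\Omega)$ and $L^2((0,T)\times\Gamma_1)$ respectively. The Nemytskii maps $\psi^{-1}:L^2\to L^m$ and $\beta:L^m\to L^{m'}$ are continuous. So, on $(0,T)\times\Gamma_1$, $u_t^k$ converges in $L^m$ and $\beta(u_t^k)$ converges in $L^{m'}$ to $\beta$ of that limit. Thus $u=\lim u^k$ is admissible, and \eqref{aux} passes to the limit.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

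\begin{proof}[\bf Proof of Theorem \ref{T1}]
Take $R=2\|u_0\|$ and $T^*=L_R^{-2}$, and let $u$ be the $R$--solution starting at $u_0$. By \eqref{stab} with $\bar u=0$, we have $\|u(t)\|\le e^{1/2}\|u_0\|\le R$ on $[0,T^*]$. So $u$ solves \eqref{P} there. Two weak solutions on $[0,T]$ are both $R$--solutions for large $R$, so \eqref{stab} also gives uniqueness.

For any weak solution, Lemma~\ref{chain} with $g=u+f(u)-u_t$ and $\zeta=-\beta(u_t)$ gives $u\in C([0,T];V)$ and
\[
\frac12\frac d{dt}\|u\|^2=\int_\Omega\bigl(u+f(u)\bigr)u_t-\|u_t\|_2^2-\|u_t\|_{m,\Gamma_1}^m .
\]
For a.e.\ $x$ the function $u(\cdot,x)$ is absolutely continuous, and $(u+f(u))u_t$ is integrable on $(0,T)\times\Omega$. By Fubini's theorem, $\frac12\|u\|_2^2+\frac1p\|u\|_p^p$ is absolutely continuous, with derivative $\int_\Omega(u+f(u))u_t$. Subtracting gives \eqref{energy}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
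By uniqueness, the weak solutions starting at $u_0$ are restrictions of a maximal one. Suppose $T_{\max}<\infty$ and $\|u(t_k)\|\le\rho$ along some sequence $t_k\to T_{\max}^-$. The solution restarted from $u(t_k)$ exists for a time $T^*(\rho)$ independent of $k$. It joins $u$ continuously in $V$, so the two pieces form a weak solution. For large $k$ this extends $u$ beyond $T_{\max}$, a contradiction.

Given $T<T_{\max}$, let $R=1+\max_{[0,T]}\|u\|$ and $C=e^{L_R^2T/2}$. Let $\bar u$ be the $R$--solution starting at $\bar u_0$. By \eqref{stab}, $\|\bar u-u\|\le C\|\bar u_0-u_0\|$ on $[0,T]$. If this bound is at most $1$, then $\|\bar u\|\le R$, so $\bar u$ solves \eqref{P}.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{S4}

In this section $p>2$ and $q=1+p/2$, so that $2<q<p$. We need two inequalities which do not involve time.

\begin{lem}\label{well}
If $v\in V\setminus\{0\}$ and $K(v)\le0$, then $-K(v)\ge p\,(d-J(v))$.
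\end{lem}

\begin{proof}
Since $\|v\|_p^p\ge\|\nabla v\|_2^2$, for every $\lambda>0$ we have
\[
J(\lambda v)\le\Bigl(\frac{\lambda^2}2-\frac{\lambda^p}p\Bigr)\|\nabla v\|_2^2\le\Bigl(\frac12-\frac1p\Bigr)\|\nabla v\|_2^2=J(v)-\frac1pK(v).
\]
Hence $d\le J(v)-K(v)/p$.
\end{proof}

\begin{lem}\label{trace}
For $v\in V$ one has $\|v\|_q^q+\|v\|_{q,\Gamma_1}^q\le C\bigl(1+\|v\|_p^p+\|\nabla v\|_2^2\bigr)$.
\end{lem}

\begin{proof}
For $v\in C^1(\overline\Omega)$, apply (A) to $w=|v|^q$, noting that
\[
w\le1+|v|^p,\qquad|\nabla w|=q|v|^{p/2}|\nabla v|\le q\bigl(|v|^p+|\nabla v|^2\bigr).
\]
The general case follows by density in $H^1(\Omega)$ and Fatou's lemma.
\end{proof}

Now let $u$ be a maximal solution with $J(u_0)<d$, and put
\[
H(t)=d-J(u(t)),\qquad M(t)=-K(u(t)).
\]
By \eqref{energy}, $H'=\|u_t\|_2^2+\|u_t\|_{m,\Gamma_1}^m$, so $H\ge H(0)>0$. By Lemma~\ref{well}, the continuous function $M$ takes no value in the interval $(0,pH(0))$. Therefore
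\begin{equation}\label{dich}
\text{either $M\le0$ for all $t$,}\qquad\text{or $M\ge pH$ for all $t$.}
\end{equation}
The first case occurs if $u_0\in W_s$. The second occurs if $u_0\in W_u$, by Lemma~\ref{well} at $t=0$. In particular both sets are invariant.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Since $K(u)\ge0$ and $J(u)<d$,
\[
\|u\|_p^p\le\|\nabla u\|_2^2=\frac2{p-2}\bigl(pJ(u)-K(u)\bigr)<\frac{2pd}{p-2}.
\]
So $u$ is bounded in $V$, and $T_{\max}=\infty$ by Theorem~\ref{T2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Fix $0<\delta\le H(0)$. The positive constants $c,C$ below depend only on $\delta,m,p,\Omega,\Gamma_0$. By \eqref{dich} we have $M\ge pH\ge p\delta$. Hence
\[
\|\nabla u\|_2^2\le\|u\|_p^p=\frac p{p-2}\bigl(M+2J(u)\bigr)\le\frac p{p-2}(M+2d)\le CM,
\]
and Lemma~\ref{trace} gives $\|u\|_q+\|u\|_{q,\Gamma_1}\le CM^{1/q}$. Both $2$ and $m$ are less than $q$. So $u(t)\in X$, and \eqref{weak} with $\phi=u(t)$ yields, for a.e.\ $t$,
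\begin{align*}
M=\int_\Omega u_tu+\int_{\Gamma_1}\beta(u_t)u
&\le\|u_t\|_2\|u\|_2+\|u_t\|_{m,\Gamma_1}^{m-1}\|u\|_{m,\Gamma_1}\\
&\le C\bigl((H')^{1/2}+(H')^{1/m'}\bigr)M^{1/q}.
\end{align*}
Thus one of $(H')^{1/2}$ and $(H')^{1/m'}$ is at least $cM^{1/q'}$. Using $M\ge pH\ge p\delta$ again, we get
\[
H'\ge c\min\bigl\{M^{2/q'},M^{m'/q'}\bigr\}\ge cH^\gamma,\qquad\gamma=\frac{\min\{2,m'\}}{q'} .
\]
Here $\gamma>1$, because $\max\{2,m\}<q$. Integration gives
\[
0<H(t)^{1-\gamma}\le H(0)^{1-\gamma}-c(\gamma-1)t\qquad\text{for }0\le t<T_{\max},
\]
so $T_{\max}\le CH(0)^{1-\gamma}$. Finally, $\|u\|^2\le|\Omega|+2\|u\|_p^p$ because $K(u)<0$. By Theorem~\ref{T2}, $\|u(t)\|_p\to\infty$ as $t\to T_{\max}^-$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{chain}}\label{App}

We use the classical regularization argument; compare \cite[Chapter~III, Lemma~1.2]{Te}. Extend $u,g,\zeta$ to $(0,2T)$ by even reflection about $T$, which preserves the hypotheses. For $0<h<T$ and $t\in[0,T]$, write $[z]_h(t)=h^{-1}\int_t^{t+h}z$.

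The map $[u]_h:[0,T]\to V$ is Lipschitz, and it satisfies \eqref{lin} with data $[g]_h$ and $[\zeta]_h$. Its derivative $(u(t+h)-u(t))/h$ equals $[u_t]_h$, both in $\Omega$ and on $\Gamma_1$. This derivative therefore lies in $X$ for a.e.\ $t$, and may be taken as $\phi$. So \eqref{rule} holds for $[u]_h$ and, in the same way, for $[u]_h-[u]_k$, with the corresponding data.

As $h\to0$, we have $[u]_h\to u$ in $L^2(0,T;V)$. In $(0,T)\times\Omega$ the averages of $g$ and $u_t$ converge in $L^2$. On $(0,T)\times\Gamma_1$ the averages of $\zeta$ and $u_t$ converge in $L^{m'}$ and $L^m$ respectively. Hence, as $h,k\to0$, the function $\|[u]_h-[u]_k\|^2$ tends to $0$ in $W^{1,1}(0,T)$, and so uniformly. Thus $[u]_h\to u$ in $C([0,T];V)$. Letting $h\to0$ in the integrated form of \eqref{rule} for $[u]_h$ completes the proof.\qed

\end{document}
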